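\documentclass[envcountsame]{llncs}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand*{\w}{\omega}
\newcommand*{\e}{\varepsilon_0}
\newcommand*{\g}[1]{\mathcal G_{#1}}
\newcommand*{\level}[1]{\mathcal H_{#1}}
\newcommand*{\arc}[1]{\xrightarrow{#1}}
\newcommand*{\tower}[1]{\omega\Uparrow #1}
\newcommand*{\treegraph}{\mathrm{Treegraph}}
\newcommand*{\MTh}{\mathrm{MTh}}

\title{Addresses in covering graphs of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Braud proved that the covering graph of each ordinal below $\e$ is
singled out among covering graphs by one monadic second-order sentence.
We give a short proof, in which the sentence is read directly from the
Cantor normal form. We also show that first-order logic is enough to
separate any two covering graphs, and we shorten the arguments that
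place these graphs in the pushdown hierarchy.
\end{abstract}

Monadic second-order (MSO) logic sees only a small part of a countable
ordinal. By a theorem of B\"uchi \cite{buchi}, the orders $\w^\w$ and
$\w^{\w^\w}$, for example, satisfy the same sentences. Braud
\cite{braud} found that fundamental sequences supply what is missing.
His \emph{covering graph} $\g\alpha$ joins each ordinal below $\alpha$
to its successor and to the limits whose fundamental sequence contains
it, as long as these are below $\alpha$. His main theorem
\cite[Th.~7]{braud} says that the graphs $\g\alpha$, $\alpha<\e$, have
pairwise distinct MSO theories. In its full form, it gives for each
$\alpha$ a single sentence that holds in $\g\alpha$ and in no other
covering graph.

The only proof we know is the original one. It starts at $0$, always
moves to the greatest out-neighbour, and records the out-degrees it
meets. Both this path and these degrees change with $\alpha$.
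Controlling them takes a non-crossing property of arcs, a bound on
degrees, an analysis of the path between consecutive terms of a
fundamental sequence, and a lexicographic comparison of the resulting
words \cite[Lemmas 2--5]{braud}.

Our proof uses none of these four results. We number the
out-neighbours of a vertex from the least one upwards, so that the
numbering does not depend on $\alpha$. The Cantor normal form of an
ordinal, written as a word, then spells a path from $0$ to that
ordinal. We call this word its \emph{address}. The addresses along a
fundamental sequence have the form $uv^n$ by a purely syntactic
computation. The sentence for $\g\alpha$ says that all of them can be
followed, and that the address of $\alpha$ cannot.

Section~\ref{covering} contains this proof, which relies only on basic
ordinal arithmetic. It ends with a strengthening: the first-order
theories are already distinct. The next two sections are applications,
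and the main theorem does not depend on them. Section~\ref{hierarchy}
recovers Braud's upper bound in the pushdown hierarchy.
Section~\ref{strict} gives a shorter reduction for the lower bound,
which, as in \cite{braud}, rests on a quoted result about trees.

From \cite{braud} we keep Lemma~\ref{transitive}, the idea of
describing an ultimately periodic path in MSO, the treegraph
construction, and the plan of the lower bound. The relation ``$i$-th
out-neighbour'' also occurs there, in the proof of Lemma~8. The words
we use as addresses are a known ordinal notation. Up to a shift of the
letters they are Bashicu's primitive sequences (see \cite{hunter}),
which are close to Beklemishev's worms \cite{worm}; in both systems
fundamental sequences are formed by repeating a block. What we add is
that these words label definable paths in the covering graph. The exact
level of an ordinal in the hierarchy was determined by Braud and
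Carayol \cite{braudcarayol}, and Pakhomov \cite{pakhomov} studied
definable systems of fundamental sequences within the hierarchy.

\section{Definitions}
\label{def}

\subsection{Graphs}

A \emph{graph} is a set of vertices with finitely many binary
relations, whose pairs are called \emph{arcs}. If $(x,y)$ is an arc,
then $y$ is an \emph{out-neighbour} of $x$ and $x$ is an
\emph{in-neighbour} of $y$. MSO formulas quantify over vertices and
over sets of vertices, and $\MTh(G)$ is the set of MSO sentences true
in $G$. We use freely that the transitive closure of an MSO-definable
binary relation is MSO-definable.

\subsection{Ordinals}

Ordinals are below $\e$, except that $\kappa$ may also be $\e$ itself.
Call a sum $\beta+\w^\gamma$ \emph{normal} if every exponent in the
Cantor normal form of $\beta$ is at least $\gamma$; this includes the
case $\beta=0$. Each $\alpha>0$ is a normal sum $\beta+\w^\gamma$ in
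exactly one way, and then $\beta,\gamma<\alpha$. A normal sum stays
normal when $\gamma$ is decreased. Recall the \emph{absorption} law:
$\w^\delta+\w^\gamma=\w^\gamma$ for $\delta<\gamma$.

For towers, put $\exp(x,0,k)=k$ and $\exp(x,n+1,k)=x^{\exp(x,n,k)}$,
and write $\tower n$ for $\exp(\w,n,1)$. The ordinals $\exp(\w,n,k)$,
$k<\w$, increase with $k$ and have supremum $\tower{(n+1)}$.

\section{Covering graphs}
\label{covering}

\subsection{Fundamental sequences and ranks}

For a normal sum $\alpha=\beta+\w^\gamma$ and $n<\w$, let
\begin{equation}\label{fs}
\alpha[n]=
\begin{cases}
\beta & \text{if }\gamma=0,\\
\beta+\w^{\delta}\cdot(n+1) & \text{if }\gamma=\delta+1,\\
\beta+\w^{\gamma[n]} & \text{if $\gamma$ is a limit.}
\end{cases}
\end{equation}
The last two lines give the fundamental sequences of \cite{braud},
which are strictly increasing. The first line lets us treat successors
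in the same way. In all cases, $\alpha$ is the least ordinal greater
than every $\alpha[n]$.

Write $\xi\prec\eta$ if $\xi=\eta[n]$ for some $n$. The \emph{covering
graph} $\g\kappa$ has the ordinals below $\kappa$ as vertices and
$\prec$ as its only relation. Thus $\g0$ is empty and $\g1$ is a single
vertex. When no graph is named, we work in $\g\e$.

\begin{lemma}\label{transitive}
A non-empty path leads from $\xi$ to $\eta$ if and only if $\xi<\eta$.
\end{lemma}

\begin{proof}
Arcs go upwards. Conversely, if $\xi<\eta$ then
$\xi\le\eta[n]\prec\eta$ for some $n$, and we conclude by induction on
$\eta$.
\qed\end{proof}

An arc $\xi\prec\eta$ has \emph{rank} $i\ge1$, written
$\xi\arc{i}\eta$, if $\xi$ has exactly $i$ out-neighbours that are at
most $\eta$. For example, $\xi\arc1\xi+1$. For a word $s$ of positive
integers, $\xi\arc{s}\eta$ means that some path from $\xi$ to $\eta$
has $s$ as its sequence of ranks. Such a path is determined by $\xi$
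and $s$.

The following lemma is the only place where we examine the
out-neighbours of a vertex. It says that moving an arc into the
exponent raises its rank by one.

\begin{lemma}\label{lift}
Let $\xi=\beta+\w^\delta$ be normal.
\begin{itemize}
\item[(a)] Every out-neighbour of $\xi$ other than $\xi+1$ equals
  $\beta+\w^\gamma$ for some $\gamma$ with $\delta\prec\gamma$.
\item[(b)] If $\delta\arc{i}\gamma$ and $\beta+\w^\gamma$ is normal,
  then $\xi\arc{i+1}\beta+\w^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such an out-neighbour $\eta$ is a limit, so it is a normal sum
$\beta'+\w^\gamma$ with $\gamma>0$. By (\ref{fs}),
$\xi=\beta'+\w^{\gamma[n]}\cdot m$ for some $n$ and some $m\ge1$.
Comparing last exponents gives $\delta=\gamma[n]\prec\gamma$. By
absorption, $\xi+\w^\gamma$ equals both $\beta'+\w^\gamma=\eta$ and
$\beta+\w^\gamma$.

(b) There are $i$ ordinals $\gamma'$ with $\delta\prec\gamma'\le\gamma$.
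For each of them $\beta+\w^{\gamma'}$ is normal, so (\ref{fs}) gives
$\xi\prec\beta+\w^{\gamma'}$ (take $n=0$ when $\gamma'=\delta+1$). The
map $\gamma'\mapsto\beta+\w^{\gamma'}$ is strictly increasing. So by
(a), these $i$ limits and $\xi+1$ are all the out-neighbours of $\xi$
up to $\beta+\w^\gamma$.
\qed\end{proof}

\subsection{Addresses}

Let $\widehat s$ be the word $s$ with $1$ added to each letter. The
\emph{address} $a(\alpha)$ is defined by taking $a(0)$ empty and, for
normal sums,
\[
a(\beta+\w^\gamma)=a(\beta)\;1\;\widehat{a(\gamma)}.
\]
For example, $a(3)=111$, $a(\w)=12$, $a(\w^3)=1222$ and
$a(\w^\w)=123$.

\begin{lemma}\label{address}
For every $\alpha$, we have $0\arc{a(\alpha)}\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. Let
$\alpha=\beta+\w^\gamma$ be normal. Every vertex $\delta$ of the path
$0\arc{a(\gamma)}\gamma$ is at most $\gamma$, so $\beta+\w^\delta$ is
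normal. Lemma~\ref{lift}(b) therefore applies to each arc of this path,
and we get
\[
0\arc{a(\beta)}\beta\arc{1}\beta+\w^0
\arc{\widehat{a(\gamma)}}\beta+\w^\gamma ,
\]
as required.
\qed\end{proof}

\begin{lemma}\label{periodic}
For every $\alpha>0$ there are words $u,v$ such that
$a(\alpha[n])=uv^n$ for all $n$.
\end{lemma}

\begin{proof}
We use induction on the normal sum $\alpha=\beta+\w^\gamma$, following
(\ref{fs}). If $\gamma=0$, take $u=a(\beta)$ and $v$ empty. If
$\gamma=\delta+1$, take $v=1\,\widehat{a(\delta)}$ and
$u=a(\beta)\,v$. If $\gamma$ is a limit, then $a(\gamma[n])=st^n$ for
some words $s,t$; take $u=a(\beta)\,1\,\widehat s$ and $v=\widehat t$.
\qed\end{proof}

These two lemmas give the main theorem.

\begin{theorem}[Braud]\label{main}
For each $\alpha<\e$ there is an MSO sentence $\Phi_\alpha$ such that,
for all $\kappa\le\e$,
\[
\g\kappa\models\Phi_\alpha\iff\kappa=\alpha .
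\]
In particular, $\MTh(\g\alpha)\ne\MTh(\g{\alpha'})$ whenever
$\alpha\ne\alpha'$.
\end{theorem}

\begin{proof}
Let $\Phi_0$ say that there is no vertex, and assume from now on that
$\alpha>0$.

By Lemma~\ref{transitive}, one MSO formula defines $<$ in every
$\g\kappa$. The rank of an arc $\xi\prec\eta$ involves only vertices up
to $\eta$, so it is the same in all covering graphs containing $\eta$.
Hence, for each fixed word $s$, one formula defines $x\arc{s}y$ in
every $\g\kappa$. The vertex $0$ is definable as the one without
in-neighbours. Since paths go upwards and are determined by their
origin and ranks, Lemma~\ref{address} shows that
\begin{equation}\label{test}
a(\xi)\text{ labels a path from $0$ in }\g\kappa\iff\xi<\kappa .
\end{equation}
Take $u,v$ from Lemma~\ref{periodic}, and let $\Phi_\alpha$ be
\[
\neg\exists x\,\bigl(0\arc{a(\alpha)}x\bigr)\;\land\;
\exists X\,\Bigl(\exists x\in X\,(0\arc{u}x)\;\land\;
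\forall x\in X\,\exists y\in X\,(x\arc{v}y)\Bigr).
\]
By (\ref{test}), the first conjunct means $\kappa\le\alpha$. The second
holds exactly when every word $uv^n$ labels a path from $0$. Indeed,
the endpoints of these paths form a suitable $X$, and any suitable $X$
provides these paths by induction on $n$. By (\ref{test}), the second
conjunct thus means that $\alpha[n]<\kappa$ for all $n$, that is,
$\alpha\le\kappa$.
\qed\end{proof}

For example, $\g{\w^\w}$ is the only covering graph in which every word
of $122^*$ can be followed from $0$ but $123$ cannot. For
$\g{\w^3+\w^2}$ the corresponding words are $122212(12)^*$ and
$1222122$.

\subsection{First-order separation}

If the aim is only to separate two given graphs, set quantifiers can be
avoided. The proof is independent of Theorem~\ref{main} and uses only
Lemma~\ref{lift}(a).

\begin{theorem}\label{fo}
If $\alpha<\alpha'$, some first-order sentence holds in $\g{\alpha'}$
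and fails in $\g\alpha$.
\end{theorem}

\begin{proof}
The only out-neighbour of $0$ is $1$. So by Lemma~\ref{lift}(a) and
induction, every ordinal has finitely many out-neighbours.

By induction on $\xi$, we build a first-order formula $\theta_\xi(x)$
that defines $\{\xi\}$ in $\g\kappa$ if $\xi<\kappa$, and the empty set
otherwise. Let $\theta_0(x)$ say that $x$ has no in-neighbour. Let
$\theta_{\xi+1}(x)$ say that $x$ has exactly one in-neighbour, and that
it satisfies $\theta_\xi$. A limit $\lambda$ is the only common
out-neighbour of all the $\lambda[n]$, because a vertex is the supremum
of any infinite set of its in-neighbours. As $\lambda[0]$ has finitely
many out-neighbours, $\lambda$ is already the only common out-neighbour
of $\lambda[0],\dots,\lambda[N]$ for some $N$. Put
\[
\theta_\lambda(x):=\bigwedge_{n\le N}\exists y\,
\bigl(\theta_{\lambda[n]}(y)\land y\prec x\bigr).
\]
The required sentence is $\exists x\,\theta_\alpha(x)$.
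\qed\end{proof}

\section{The pushdown hierarchy}
\label{hierarchy}

\subsection{Definitions}

A graph is \emph{interpretable} in $G$ if, up to isomorphism, its
vertex set is an MSO-definable set of vertices of $G$ and its relations
are MSO-definable in $G$. The vertices of $\treegraph(G)$ are the
non-empty words of vertices of $G$. For every word $s$, each arc from
$p$ to $q$ in $G$ gives an arc of the same relation from $sp$ to $sq$,
and a new relation $\#$ joins each $sp$ to $spp$.

The class $\level0$ consists of the finite graphs, and $\level{n+1}$ of
the graphs interpretable in $\treegraph(G)$ for some $G\in\level n$;
see \cite{carayolwohrle}. Interpretations compose, so each level is
closed under them.

\subsection{Building covering graphs}

The next lemma is Braud's construction \cite[Lemma 9]{braud}. We verify
it by listing in-neighbours, which (\ref{fs}) gives directly.

\begin{lemma}\label{power}
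For $\alpha\ge2$, the graph $\g{\w^\alpha}$ is interpretable in
$\treegraph(\g\alpha)$.
\end{lemma}

\begin{proof}
Represent a non-zero Cantor normal form
$\w^{\gamma_1}+\dots+\w^{\gamma_r}$ by the non-increasing word
$\gamma_1\cdots\gamma_r$, and represent zero by the unused two-letter
word $01$.

In the treegraph, a non-empty word $s$ is definable from $s\gamma$: it
is the only vertex from which $s\gamma$ is reached by one $\#$-arc
followed by $\prec$-arcs taken in either direction. One-letter words
are those for which no such vertex exists. The last letter of a word is
zero, a successor or a limit according as the word has no, one or
several in-neighbours for $\prec$. It follows that the word $01$ is
definable. By Lemma~\ref{transitive}, the non-increasing words are
those reached from one-letter words by $\#$-arcs and reversed
$\prec$-arcs. So the domain is definable.

By (\ref{fs}), the in-neighbours of the ordinal represented by a
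non-increasing word $s\gamma$ are represented by
\begin{itemize}
\item the word $s$ if $\gamma=0$ (or $01$, when $s$ is empty);
\item the words $s\delta^m$, $m\ge1$, if $\gamma=\delta+1$; these are
  reached by one reversed $\prec$-arc and then any number of
  $\#$-arcs;
\item the words $s\delta$, $\delta\prec\gamma$, if $\gamma$ is a limit;
  these are reached by one reversed $\prec$-arc.
\end{itemize}
Each case is MSO-definable.
\qed\end{proof}

\begin{theorem}[Braud]\label{upper}
If $\alpha<\tower{(n+1)}$, then $\g\alpha$ and $(\alpha,<)$ belong to
$\level n$.
\end{theorem}

\begin{proof}
Choose $k\ge2$ with $\alpha<\kappa=\exp(\w,n,k)$. Starting from the
finite graph $\g k$ and applying Lemma~\ref{power} $n$ times, we get
$\g\kappa\in\level n$. Now keep the vertices below the one with address
$a(\alpha)$, together with either $\prec$ or its transitive closure.
\qed\end{proof}

\section{Strictness of the hierarchy}
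\label{strict}

Let $\mathcal T_n$ be the tree of prefixes of the words
$\mathsf a^k\mathsf b^{\exp(2,n,k)}$, $k\ge0$. It consists of an
infinite $\mathsf a$-path with a $\mathsf b$-path of length
$\exp(2,n,k)$ attached at its vertex number $k$. We quote one result.

\begin{proposition}[{\cite[Cor.~1.2]{kartzowparys}}]\label{comb}
If $n\ge1$, then $\mathcal T_n$ does not belong to $\level n$.
\end{proposition}

More precisely, Kartzow and Parys show that $\mathcal T_n$ is not the
$\varepsilon$-contraction of the configuration graph of any pushdown
system of level $n$, even a collapsible one. By \cite{carayolwohrle},
every graph of $\level n$ whose vertices are all reachable from a root
is such a contraction.

To interpret $\mathcal T_n$ we need definable sets of size
$\exp(2,n,k)$. We obtain them by iterating the map $\xi\mapsto\xi[1]$,
which replaces the inductive construction of \cite[Lemma 13]{braud}.
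Let $D(\xi)=\{\xi,\xi[1],\xi[1][1],\dots,0\}$, a finite set, and let
$g(\xi)$ be the number of successor ordinals in it. The next lemma is a
case of a classical identity for the slow-growing hierarchy
\cite{cichonwainer}.

\begin{lemma}\label{slow}
For normal sums, $g(\beta+\w^\gamma)=g(\beta)+2^{g(\gamma)}$. Hence
$g(\exp(\w,n,k))=\exp(2,n,k)$.
\end{lemma}

\begin{proof}
By definition $g(0)=0$, $g(\xi+1)=g(\xi)+1$, and
$g(\lambda)=g(\lambda[1])$ for limits $\lambda$. We use induction on
$\beta+\w^\gamma$. The case $\gamma=0$ is immediate. If
$\gamma=\delta+1$, the left side is
$g(\beta+\w^\delta+\w^\delta)=g(\beta)+2\cdot2^{g(\delta)}$. If
$\gamma$ is a limit, it is
$g(\beta+\w^{\gamma[1]})=g(\beta)+2^{g(\gamma[1])}$. Both values equal
$g(\beta)+2^{g(\gamma)}$. The second claim follows, since $g(k)=k$ for
finite $k$.
\qed\end{proof}

\begin{theorem}\label{lower}
If $\tower{(n+1)}\le\kappa\le\e$, then $\g\kappa\notin\level n$.
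\end{theorem}

\begin{proof}
For $n=0$ the graph is infinite. For $n\ge1$ we interpret
$\mathcal T_n$ in $\g\kappa$.

The ordinal $t_k=\exp(\w,n,k)$ has address $12\cdots n\,(n+1)^k$. So
the set of all the $t_k$ is definable, and $t_k\arc{n+1}t_{k+1}$. These
arcs form the $\mathsf a$-path.

Write $t_k=\w^\delta$. Then $t_k\arc2\w^{\delta+1}$ by
Lemma~\ref{lift}(b), and
\[
t_k\cdot2=\w^{\delta+1}[1]<\w^{\delta+1}\le t_{k+1}<\kappa .
\]
The map $\xi\mapsto\xi[1]$ is definable, as it selects the only
in-neighbour or the second least one. Thus a single formula defines
from $t_k$ the set $B_k$ of successor ordinals in $D(t_k\cdot2)$ that
exceed $t_k$. This set lies strictly between $t_k$ and $t_{k+1}$.

For $0<\xi\le t_k$, (\ref{fs}) gives $(t_k+\xi)[1]=t_k+\xi[1]$. So
$B_k$ consists of the ordinals $t_k+\xi$ with $\xi$ a successor in
$D(t_k)$, and it has $\exp(2,n,k)$ elements by Lemma~\ref{slow}.
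Joining consecutive elements of $\{t_k\}\cup B_k$ by $\mathsf b$-arcs
produces $\mathcal T_n$, and Proposition~\ref{comb} applies.
\qed\end{proof}

Together with Theorem~\ref{upper}, this shows that
$\g\alpha\in\level n$ exactly when $\alpha<\tower{(n+1)}$. It contains
\cite[Th.~15]{braud}, where the threshold is $\tower{(3n+1)}$. The
better threshold comes from Proposition~\ref{comb} and is not new,
since it also follows from \cite{braudcarayol}.

\section{Perspectives}

The proof of Theorem~\ref{fo} works for any assignment of increasing
cofinal $\w$-sequences to limits in which each ordinal has finitely
many out-neighbours. Every infinite countable ordinal $\Lambda$ carries
such an assignment: enumerate its elements as $\xi_0,\xi_1,\dots$, and
let the sequence of a limit $\xi_k$ avoid $\xi_0,\dots,\xi_{k-1}$. With
this choice, the covering graphs of the ordinals up to $\Lambda$ have
distinct first-order theories. Braud conjectured that separation fails
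beyond $\e$ however the sequences are chosen. So this can hold only for
a restricted class of assignments, or for assignments on all countable
ordinals at once.

Theorem~\ref{main} asks for more, namely addresses of the form $uv^n$
along each fundamental sequence. It would be interesting to know which
of the standard notation systems above $\e$ still admit a single
identifying sentence for each covering graph.

\end{document}
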